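\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\phi}{\varphi}

\title{Stability of Haagerup's Inequalities with Best Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent Rademacher random variables and let $p_0=1.847\ldots$ be Haagerup's critical exponent. For every $0<p<p_0$ we determine the largest constant $c_p$ for which
\[
 \E\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|^p\ge 2^{p/2-1}+c_p\Big|a-\frac{e_1+e_2}{\sqrt2}\Big|^p
\]
holds for all $n\ge2$ and all unit vectors $a$ with $a_1\ge\cdots\ge a_n\ge0$. The case $p=1$ is a recent theorem of Xie. The constant has a phase transition at $p_1\approx1.119$, where the four-coordinate extremizer gives way to the Gaussian limit. For $p_0\le p<2$ we find the best constant for the deficit $\sum_ja_j^4$. Together, these results give sharp stability of the lower Khinchin inequality in the whole range $0<p<2$.
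\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent Rademacher random variables, and let $\gamma_p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$ be the $p$-th absolute moment of a standard Gaussian. Haagerup \cite{Haa81} proved that every unit vector $a\in\R^n$ satisfies
\begin{equation}\label{eq:haagerup}
 \E\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|^p\ge\min\{2^{p/2-1},\gamma_p\},\qquad 0<p<2;
\end{equation}
see \cite{NP00} for another proof. The two terms agree at $p_0=1.847\ldots$. For $p<p_0$ the first is smaller and is attained at $(e_1+e_2)/\sqrt2$. For $p>p_0$ the second is smaller and is approached through the central limit theorem. The case $p=1$ is Szarek's inequality \cite{Sza76}.

The stability of \eqref{eq:haagerup} has been studied at $p=1$. De, Diakonikolas and Servedio \cite{DDS16} showed that, for some universal $c>0$,
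\begin{equation}\label{eq:known}
 \E\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|\ge\frac1{\sqrt2}+c\Big|a-\frac{e_1+e_2}{\sqrt2}\Big|
\end{equation}
whenever $a_1\ge\cdots\ge a_n\ge0$. Eskenazis, Nayar and Tkocz \cite{ENT24} obtained $c=8\cdot10^{-5}$. Fang and Wang \cite{FW26} obtained $c=1/36$, later $c=1/20$, and found the exact minimum of the left-hand side for each value $a_1+a_2\ge1$. Finally, Xie \cite{Xie26} proved that the best constant is $c=(2-\sqrt2)^{3/2}/8$.

For the upper Khinchin inequality with $p\ge3$, Jakimiuk \cite{Jak25} obtained a deficit proportional to $\sum_ja_j^4$, and Gao and Qian \cite{GQ26} found its best constant for $p\ge4$. To our knowledge, no best stability constant was known for any $p\in(0,2)$ other than $p=1$. We find them for all such $p$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $0<p<p_0$ and $n\ge2$. Every unit vector $a\in\R^n$ with $a_1\ge\cdots\ge a_n\ge0$ satisfies
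\begin{equation}\label{eq:main}
 \E\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|^p\ge 2^{p/2-1}+c_p\Big|a-\frac{e_1+e_2}{\sqrt2}\Big|^p
\end{equation}
with the optimal constant
\[
 c_p=\min\left\{\frac{(2-2^{p/2})^2}{8(2-\sqrt2)^{p/2}},\ \frac{\Gamma(\frac{p+1}2)}{\sqrt\pi}-\frac12\right\}.
\]
The two terms agree at exactly one point $p_1\approx1.119$ of $(0,p_0)$. For $p\le p_1$ the minimum is the first term, and equality holds at $a=\frac12(1,1,1,1,0,\ldots,0)$. For $p\ge p_1$ it is the second, and equality is approached by $a=(1,\ldots,1)/\sqrt n$ as $n\to\infty$.
\end{theorem}

At $p=1$ this is the main theorem of \cite{Xie26}. The power of the distance cannot be lowered: for $a=(\cos(\frac\pi4-t),\sin(\frac\pi4-t))$ the moment equals $2^{p/2-1}(\cos^pt+\sin^pt)$. Beyond $p_0$ the extremal distribution is Gaussian, and we measure the distance to it as in \cite{Jak25,GQ26}.

\begin{theorem}\label{thm:gauss}
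Let $p_0\le p<2$. Every unit vector $a\in\R^n$ satisfies
\begin{equation}\label{eq:gauss}
 \E\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|^p\ge\gamma_p+(2^{p/2}-2\gamma_p)\sum_{j=1}^na_j^4.
\end{equation}
The constant is optimal, since equality holds at $a=(e_1+e_2)/\sqrt2$.
\end{theorem}

The argument of \cite{Xie26} uses the closed form of Haagerup's function $F_p$ at $p=1$ and the convexity of $x\mapsto F_1(1/x)$. For general $p$ we have no closed form, and for $p>1$ the convexity fails. We instead split the defining integral at the first zero of the cosine. A sign-change argument, in the spirit of \cite{NP00}, compares the oscillatory part with the explicit case $p=1$. The resulting derivative bounds let us interpolate between the known values at $x=0,\frac14,\frac12$, and so lose nothing at the extremizers. When $a_1$ is well separated from $a_2$, we refine the tail estimate of \cite[Lemma~2]{Xie26} so that it retains the gain from the first interval. Near $(e_1+e_2)/\sqrt2$ we combine the self-improvement argument of \cite{DDS16,ENT24,FW26} with hypercontractivity.

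We do not determine the exact minimum of the moment at each prescribed distance. For $p=1$, that finer problem is the subject of a conjecture in \cite{FW26}.

\subsection{Organization of Proofs}
Section~\ref{sec:proofs} opens with the statements of Lemmas~\ref{lem:u}--\ref{lem:near}, from which we deduce both theorems. Section~\ref{subsec:const} collects facts about the constants, including the uniqueness of $p_1$. The three lemmas are proved in Sections~\ref{subsec:u}--\ref{subsec:near}.

\section{Proofs}\label{sec:proofs}
We take $a$ to be a unit vector with $a_1\ge\cdots\ge a_n\ge0$, padded with zeros so that $n\ge5$. Terms with $a_j=0$ are left out of weighted sums. Write
\begin{gather*}
 S=\sum_ja_j\varepsilon_j,\quad x_j=a_j^2,\quad\sigma=a_1+a_2,\quad q=\frac p2,\quad h=1-q,\quad\gamma=\gamma_p,\quad\Delta=\gamma-\E|S|^p,\\
 A=2^{-h},\quad B=\frac{1+A^2}2,\quad P=\gamma-A,\quad Q=\gamma-B,\quad D=B-A,\quad\mu=\frac{\gamma qh}3.
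\end{gather*}
Here $A$ and $B$ are the values of $\E|S|^p$ for two and four equal coefficients. Put $\alpha=1-1/\sqrt2$ and $\tau=(1-\sigma/\sqrt2)/\alpha=1+(1+\sqrt2)(1-\sigma)$. The squared distance in \eqref{eq:main} is $2\alpha\tau$, so \eqref{eq:main} and \eqref{eq:gauss} read, respectively,
\[
 \Delta\le P-\min\{D,\alpha^qP\}\,\tau^q\qquad\text{and}\qquad\Delta\le2P\sum_jx_j^2.
\]

Following Haagerup, we use the identity $|y|^p=C_p\int_0^\infty(1-\cos yt)\,t^{-p-1}dt$. For $x>0$ let
\[
 \phi_x(t)=|\cos(\sqrt x\,t)|^{1/x},\qquad F_p(1/x)=C_p\int_0^\infty\frac{1-\phi_x(t)}{t^{p+1}}\,dt,\qquad u(x)=\gamma-F_p(1/x).
\]
Then $u(\frac14)=Q$, $u(\frac12)=P$, and $u$ extends continuously with $u(0)=0$. For positive weights $w_j$ of sum one, $\prod_j\cos(a_jt)\le\sum_jw_j|\cos(a_jt)|^{1/w_j}$. Integrating gives
\begin{equation}\label{eq:H}
 \E|S|^p\ge\sum_jw_j\Big(\frac{x_j}{w_j}\Big)^q\big(\gamma-u(w_j)\big),\qquad\text{in particular}\qquad\Delta\le\sum_jx_ju(x_j).
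\end{equation}

\begin{lemma}\label{lem:u}
Write $\xi=4x$.
\begin{enumerate}
\item[(i)] If $q\le\frac12$, then $Q\ge1.11D$, $\mu\le3.9qD$ and $Bh/6\le1.48D$. With $\kappa=1.85qD$, we have $u(x)\le Q-\kappa(1-\xi)$ for $0\le\xi\le1$.
\item[(ii)] If $\frac12<q<\frac23$, then $\theta=\max\{Q/P,1-\alpha^q\}$ lies in $[0.49,0.56]$, and $u(x)\le Pg(\xi)$, where
\[
 g(\xi)=\begin{cases}\theta\xi+\frac1{12}\xi(1-\xi),&0\le\xi\le1,\\[2pt]
 \theta+(1-\theta)(\xi-1)+\frac1{12}(\xi-1)(2-\xi),&1\le\xi\le2.\end{cases}
\]
\item[(iii)] If $\frac23\le q<1$, then $u(x)\le2Px$ for $0\le x\le\frac12$.
\end{enumerate}
\end{lemma}

For $q>\frac12$ we use two thresholds:
\[
 (s,\eta)=\begin{cases}(0.54,\ 1/5),&1/2<q\le3/5,\\ (9/16,\ 1/5),&3/5<q<2/3,\\ (2/3,\ 1/4),&2/3\le q<1.\end{cases}
\]
Call $a$ \emph{near} if $\sigma\ge1$ and, in case $q>\frac12$, also $x_1+x_2\ge s$. When $x_1<1$, put $r=\sqrt{1-x_1}$ and $y_j=x_j/r^2$ for $j\ge2$.

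If $\sigma\le1$ and $x_1-x_2\ge\frac15$, then $a_1-a_2\ge\sigma/5$, that is, $a_1\ge\frac32a_2$. Hence $4x_2\le\sigma^2-x_1\le\sigma^2r^2$, and so
\begin{equation}\label{eq:gap}
 x_2\le0.16,\qquad4y_2\le\sigma^2.
\end{equation}
If instead $x_1+x_2\le s$ and $x_1-x_2\ge\eta$, then $x_2\le(s-\eta)/2$ and $y_2\le x_2/(1-s+x_2)$. Thus, if $q>\frac12$, $a$ is not near and $x_1-x_2\ge\eta$, then
\begin{equation}\label{eq:sizes}
 x_2\le\bar x,\quad y_2\le\bar y,\qquad\text{where }(\bar x,\bar y)=\begin{cases}(29/160,\ 29/99),&q<2/3,\\ (5/24,\ 5/13),&q\ge2/3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:tail}
Let $x_1\le\frac23$.
\begin{enumerate}
\item[(i)] If $q\le\frac12$, $\sigma\le1$ and $a_1\ge\frac35$, then $\Delta\le r^p\sum_{j\ge2}y_ju(y_j)+0.04\mu$.
\item[(ii)] If $q>\frac12$, $a$ is not near and $x_1-x_2\ge\eta$, then $\Delta\le r^p\sum_{j\ge2}y_ju(y_j)$.
\item[(iii)] If in \textup{(ii)} also $p\ge p_0$ and $x_1\ge\frac12$, then \eqref{eq:gauss} holds.
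\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:near}
If $a$ is near or $x_1\ge\frac23$, then \eqref{eq:main} holds for $p<p_0$ and \eqref{eq:gauss} holds for $p\ge p_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For $x_1\le\frac12$, combine \eqref{eq:H} with Lemma~\ref{lem:u}(iii). By Lemma~\ref{lem:near}, it remains to treat $\frac12\le x_1\le\frac23$ with $a$ not near. Then $x_2\le\frac16$, so Lemma~\ref{lem:tail}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two examples in the statement show that no constant larger than $c_p$ is admissible. To prove \eqref{eq:main}, we may assume by Lemma~\ref{lem:near} that $a$ is not near and $x_1\le\frac23$.

\smallskip\noindent\emph{Case 1: $q\le\frac12$.} Here $\sigma\le1$, and it is enough to show that $\Delta\le Q-D(\tau^q-1)$. We have
\begin{equation}\label{eq:target}
 \frac{\tau^q-1}q\le2(\sqrt\tau-1)=\frac{2(1+\sqrt2)(1-\sigma^2)}{(1+\sigma)(1+\sqrt\tau)}\le\begin{cases}1.7(1-\sigma^2),&0\le\sigma\le1,\\ 1.3(1-\sigma^2),&\frac12\le\sigma\le1,\end{cases}
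\end{equation}
because the denominator is concave in $\sigma$ and can be checked at the endpoints. Note also that $x_1+3x_2\le\sigma^2$.

If $a_1\le\frac12$, then $4\sum_jx_j^2\le4x_1(x_1-x_2)+4x_2\le\sigma^2$. So \eqref{eq:H} and Lemma~\ref{lem:u}(i) give $\Delta\le Q-\kappa(1-\sigma^2)$, which suffices.

If $\frac12\le a_1\le\frac35$, put $z=4x_1-1\in[0,0.44]$. Apply \eqref{eq:H} with $w_1=\frac14$ and $w_j=x_j/(1-z/3)\le\frac14$ for $j\ge2$. Lemma~\ref{lem:u}(i) gives
\[
 \E|S|^p\ge B\left[\tfrac14(1+z)^q+\tfrac34(1-z/3)^q\right]+\kappa(1-x_1-3x_2).
\]
The second derivative of the bracket is at least $-qh\big(\frac1{4(1+z)}+\frac1{12(1-z/3)^2}\big)\ge-qh/3$. Hence the bracket is at least $1-qhz^2/6$. By \eqref{eq:target}, we need
\[
 1.85(1-x_1-3x_2)-1.48z^2-1.3(1-\sigma^2)\ge0.
\]
The left-hand side is concave in $a_2\in[0,1-a_1]$. At $a_2=0$ it is at least $0.55\cdot0.64-1.48\cdot0.44^2>0$. At $a_2=1-a_1$ it equals
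\[
 (2a_1-1)\left[3.7(1-a_1)-1.48(2a_1-1)(2a_1+1)^2\right].
\]
The last bracket decreases in $a_1$ and is positive at $a_1=\frac35$.

If $a_1\ge\frac35$, then \eqref{eq:gap} holds and $r^p\le0.64^q\le1-0.4q$. Lemmas~\ref{lem:tail}(i) and \ref{lem:u}(i) give
\[
 \Delta\le(1-0.4q)\big(Q-\kappa(1-\sigma^2)\big)+0.04\mu\le Q-1.48qD(1-\sigma^2),
\]
and \eqref{eq:target} completes this case.

\smallskip\noindent\emph{Case 2: $q>\frac12$.} For $q<\frac23$ take $\theta$ and $g$ from Lemma~\ref{lem:u}(ii). For $q\ge\frac23$ put $\theta=1-\alpha^{2/3}=0.5589\ldots$ and $g(\xi)=\xi/2$. In both cases $g$ is increasing, $u(x)\le Pg(4x)$ on $[0,\frac12]$, and
\begin{equation}\label{eq:g}
 g(\xi)\le\theta\xi\big(1+\tfrac14(1-\xi)\big)\le\theta\xi^{3/4},\qquad0\le\xi\le1.
\end{equation}
Let $\bar q=\min\{q,\frac23\}$. Since $\alpha\tau\le1$, it suffices to bound $\Delta/P$ by $U(\sigma)=1-(1-\theta)\tau^{\bar q}$.

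As $1-\theta\le\alpha^{\bar q}$, the function $U$ is a power series in $\sigma$ with nonnegative coefficients. It is therefore convex, and Jensen's inequality gives $U(\sigma)\ge\theta\sigma^\nu$, where
\[
 \nu=\frac{U'(1)}{U(1)}=\frac{(1+\sqrt2)\bar q(1-\theta)}\theta\le\frac{(1+\sqrt2)\bar q}{\alpha^{-\bar q}-1}<\frac32.
\]
It is thus enough to prove
\begin{equation}\label{eq:Omega}
 \frac\Delta P\le\Omega(\sigma):=\begin{cases}\theta\sigma^{3/2},&\sigma\le1,\\ \theta+(1+\sqrt2)\bar q(1-\theta)(\sigma-1),&\sigma\ge1.\end{cases}
\end{equation}

\smallskip\noindent\emph{Case 2a: $x_1-x_2\ge\eta$.} Lemma~\ref{lem:tail}(ii) gives $\Delta/P\le r^pg(4y_2)$. By \eqref{eq:gap} and \eqref{eq:g}, this proves \eqref{eq:Omega} if $\sigma\le1$ or $y_2\le\frac14$. Otherwise $x_1\ge\frac15+r^2/4$, so $r\le0.8$. Now \eqref{eq:sizes} gives $r^pg(4y_2)\le0.8(\theta+0.103)<\theta$ for $q<\frac23$, and $r^pg(4y_2)\le2\bar x^{2/3}\bar y^{1/3}<0.52<\theta$ for $q\ge\frac23$.

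\smallskip\noindent\emph{Case 2b: $x_1-x_2\le\eta$.} If $\sigma\le1$, then $a_1-a_2\le\min\{\sigma,\eta/\sigma\}$, which gives $x_1+x_2\le(1+\eta^2)/2<s$. So in all cases $x=(x_j)$ lies in the polytope
\[
 \mathcal P=\Big\{x_1\ge\cdots\ge x_n\ge0,\ \ \sum_jx_j=1,\ \ x_1-x_2\le\eta,\ \ x_1+x_2\le s\Big\}.
\]
On $\mathcal P$ we have $x_1<\frac12$, so \eqref{eq:H} gives $\Delta/P\le\Phi(x):=\sum_jx_jg(4x_j)$.

The function $\xi g(\xi)$ is convex on $[0,2]$. Indeed, for $q<\frac23$ both pieces have positive second derivative, and $g'$ jumps by $\frac76-2\theta>0$ at $1$. Next, $\sigma^2=x_1+x_2+2\sqrt{x_1x_2}$ is concave in $x$, and $\Omega$ is a concave increasing function of $\sigma^2$ because $\nu<\frac32$. Hence $\Phi-\Omega$ is convex, and we need only check $\Phi\le\Omega$ at the vertices of $\mathcal P$.

Without its last constraint, $\mathcal P$ is a prism with vertices $v_k=\frac1k(e_1+\cdots+e_k)$ and $v_k'=\eta e_1+(1-\eta)v_k$, $k\ge2$. At $v_k$ with $k\ge4$ we have $\Phi=g(\sigma^2)$, and \eqref{eq:g} applies.

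At $v_k'$ with $k\ge5$, put $b=(1-\eta)/k\le\frac45\eta$. Then $\sum_jx_j^2=\eta^2+(1+\eta)b$ and $\eta+5b\le\min\{\sigma^2,1\}$, so $\Omega\ge\theta(\eta+5b)^{3/4}$. For $q\ge\frac23$ this suffices, since $\Phi=\frac12(\eta+5b)$. For $q<\frac23$ we have $g(\xi)/\theta\le\xi+0.043+0.041(\xi-1)_+$ and $x_1\le0.36$. Therefore
\[
 \Phi/\theta\le4\sum_jx_j^2+0.05=0.21+4.8b\le(0.2+5b)^{3/4},
\]
where the last inequality follows by concavity from the cases $b=0$ and $b=0.16$.

The remaining vertices are $v_4'$, when $q\ge\frac23$, and the points where an edge of the prism meets $\{x_1+x_2=s\}$. Such a point has $x_1-x_2\in\{0,\eta\}$ or lies on $[v_4,v_4']$. Given $x_1$ and $x_2$, convexity shows that $\Phi$ is largest when as many further coordinates as possible equal $x_2$ and one coordinate carries the remainder.

For $q\ge\frac23$ this leaves $\frac1{16}(7,3,3,3)$, $\frac13(1,1,1)$ and $\frac1{24}(11,5,5,3)$. At these points $\Phi=\frac{19}{32},\frac23,\frac58$, while $\Omega>0.62,\ 0.668,\ 0.65$, respectively.

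For $q<\frac23$, the bounds on $\theta$ give
\[
 \frac{g(\xi)-\theta}{1-\theta}\le g_1(\xi):=\begin{cases}(\xi-1)(0.96-0.164\xi),&0\le\xi\le1,\\ (\xi-1)(1.38-0.19\xi),&1\le\xi\le2.\end{cases}
\]
The following table verifies $\Phi\le\Omega$ at the points that are left, and completes the proof of \eqref{eq:main}.
\begin{center}
\begin{tabular}{@{}llcc@{}}
\toprule
Range&$x$&$\sum_jx_jg_1(4x_j)$&$(1+\sqrt2)q(\sigma-1)$\\
\midrule
$\frac12<q\le\frac35$&$(27,27,27,19)/100$&$<0.0381$&$>0.0473$\\
&$(31,23,23,23)/100$&$<0.0405$&$>0.0438$\\
&$(37,17,17,17,12)/100$&$<0.0020$&$>0.0248$\\
\addlinespace
$\frac35<q<\frac23$&$(9,9,9,5)/32$&$<0.0728$&$>0.0878$\\
&$(11,7,7,7)/32$&$<0.0773$&$>0.0782$\\
&$(61,29,29,29,12)/160$&$<0.0447$&$>0.0625$\\
\bottomrule
\end{tabular}
\end{center}
The assertion about $p_1$ is proved in Section~\ref{subsec:const}.
\end{proof}

\subsection{The constants}\label{subsec:const}
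For $0\le h\le1$ put
\[
 R(h)=\frac DA=\cosh(h\log2)-1,\qquad\Pi(h)=\frac PA=\frac{\Gamma(3/2-h)}{\Gamma(3/2)}-1=-\psi_0h+h^2\,\Xi(h),
\]
where $\psi_0=(\log\Gamma)'(3/2)\in(0.0364,0.0365)$. The quotient $R(h)/h^2$ is increasing. It lies in $[0.24,0.25]$, and is below $0.243$ for $h\le\frac12$.

The function $\Gamma'''$ is increasing and $\Gamma'''(3/2)/\Gamma(3/2)=-0.72\ldots$, so $\Pi'''>0$. Hence $\Xi$ and $\Pi(h)/h^2$ are increasing. From $\Gamma(7/6)=0.927719\ldots$, $\Gamma(1.05)=0.973504\ldots$ and $\Gamma(1)=1$ we get
\begin{equation}\label{eq:values}
\begin{gathered}
 \Pi(h)/h^2=0.421\ldots,\ 0.486\ldots,\ 0.513\ldots\quad\text{at }h=\tfrac13,\ 0.45,\ \tfrac12,\\
 \Xi(\tfrac13)<0.531,\qquad\Xi(\tfrac12)>0.586.
\end{gathered}
\end{equation}
Convexity of $\Pi$ also gives
\begin{equation}\label{eq:omega}
 0\le\omega:=-P/A\le0.0365h\qquad\text{for }p_0\le p<2.
\end{equation}

The ratio of the second term in $c_p$ to the first is
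\[
 \frac{\alpha^qP}D=\frac{\Pi(h)}{h^2}\cdot\frac{h^2\alpha^{1-h}}{R(h)}.
\]
For $p<p_0$ both factors are positive and strictly increasing in $h$, since the logarithmic derivative of $R(h)/h^2$ is at most $h(\log2)^2/6<\log(1/\alpha)$. The ratio is $0$ at $p=p_0$ and $4$ at $p=0$. So it equals $1$ at a single point $p_1$, and exceeds $1$ exactly for $p<p_1$.

\subsection{Haagerup's function}\label{subsec:u}
Let $\phi_x^0$ be equal to $\phi_x$ on $[0,\pi/(2\sqrt x)]$ and to zero afterwards, and let $\phi_x^1=\phi_x-\phi_x^0$. Recall that $\phi_x^0(t)\le e^{-t^2/2}$. We have $u=T-M$, where
\[
 T(x)=C_p\int_0^\infty\frac{\phi_x^1(t)}{t^{p+1}}\,dt,\qquad M(x)=C_p\int_0^\infty\frac{e^{-t^2/2}-\phi_x^0(t)}{t^{p+1}}\,dt.
\]
Put $\beta=\frac3{10}(1+h)$.

\begin{lemma}\label{lem:M}
The function $M$ is increasing, $M(0)=0$, $M'(0)=\mu$ and $|M''|\le2\beta\mu$. In particular, $M(x)/x$ is $\beta\mu$-Lipschitz. Moreover, $C_p\le12\mu$.
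\end{lemma}

\begin{proof}
Define $\ell(y)=2y/t^2$, where $y=-\log\cos t$ and $0<t<\pi/2$. Integration by parts and the substitution $e^{-z}=\phi_x^0(t)$ give
\begin{equation}\label{eq:Mrep}
 \gamma+M(x)=\frac{C_p2^{-q}}p\int_0^\infty\ell(xz)^qz^{h-1}e^{-z}\,dz,\qquad\gamma=\frac{C_p2^{-q}\Gamma(h)}p.
\end{equation}
In particular, $C_p=12\mu/(2^h\Gamma(1+h))\le12\mu$.

We claim that $0\le\ell''\le\frac15$. With $v=t^2$ and $J=t\cot t$ we have $dv/dy=2J$, and hence
\[
 \ell''=2J\,\frac{\ell N-4}{v^2},\qquad N=4J-2v\frac{dJ}{dv}.
\]
The series $J=1-v/3-\cdots$ has negative coefficients after the first. So $N=4-\frac23v+v^3N_1(v)$, where $N_1$ has nonnegative coefficients. Since $N=\pi^2/4$ at $t=\pi/2$, we get $0\le N_1\le0.0075$. Next,
\[
 \frac1J=\sum_{k\ge0}b_kv^k,\qquad\ell=\sum_{k\ge0}\frac{b_kv^k}{k+1},\qquad b_k=2\sum_{j\ge1}\Big(\frac2{(2j-1)\pi}\Big)^{2k+2}.
\]
The ratios $b_{k+1}/b_k$ increase from $\frac13$ to $4/\pi^2<0.41$. The coefficient of $v^k$ in $(\ell\,(4-\frac23v)-4)/v^2$ is $\frac{4b_{k+2}}{k+3}-\frac{2b_{k+1}}{3(k+2)}\ge0$, so $\ell''\ge0$. After adding $0.0075v\ell$, the coefficient is $\frac1{15}$ for $k=0$, and for $k\ge1$ it is at most
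\[
 b_k\left[0.41\Big(\frac{1.64}{k+3}-\frac2{3(k+2)}\Big)+\frac{0.0225}k\right]\le\frac{b_k}{10}.
\]
Thus $(\ell N-4)/v^2\le1/(10J)$, which proves the claim.

Since $\ell(0)=1$ and $\ell'(0)=\frac13$, the claim shows that $\ell$ increases and that $(\ell')^2\le\frac19+\frac25(\ell-1)$. By Bernoulli's inequality, $h(\ell')^2\le\frac15\ell^{1+h}$. Therefore
\[
 |(\ell^q)''|=q\,\big|\ell^{-h}\ell''-h\ell^{-1-h}(\ell')^2\big|\le q/5.
\]
Differentiating \eqref{eq:Mrep} gives $M'(0)=\mu$ and $|M''|\le\gamma qh(1+h)/5=2\beta\mu$.
\end{proof}

\begin{lemma}\label{lem:T}
For $0<x\le\frac12$ we have $xT'\ge(q+\frac12-\frac x4)T$. If $q\ge\frac12$, then also
\[
 x^2T''\ge\lambda T,\qquad\lambda=\tfrac14(2q+1)(2q-1-x).
\]
\end{lemma}

\begin{proof}
With $Y=-x^{-1}\log\cos t$, periodicity gives
\[
 T(x)=C_px^q\int_0^{\pi/2}e^{-Y}k(t)\,dt,\qquad k(t)=\sum_{j\ge1}\big((j\pi-t)^{-p-1}+(j\pi+t)^{-p-1}\big).
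\]
The kernel $k$ is positive and increasing. Applying $x\frac d{dx}$ or $x^2\frac{d^2}{dx^2}$ multiplies the integrand by $q+Y$ or by $Y^2-2hY-qh$, respectively.

First replace $k$ by $1$. Then $T$ becomes a multiple of $x^{q+1/2}f(x)$, where $f(x)=F_1(1/x)$. By \cite[Lemma~1 and its proof]{Xie26}, $f$ is convex and
\[
 (\log F_1)'(z)=\frac12\int_0^\infty e^{-zt}\tanh(t/2)\,dt.
\]
This is at most $1/(4z^2)$, so $f'\ge-f/4$. Both inequalities follow for the constant kernel.

Each inequality has the form $\int\psi k\ge0$, with
\[
 \psi=\big(Y-\tfrac12+\tfrac x4\big)e^{-Y}\qquad\text{or}\qquad\psi=(Y^2-2hY-qh-\lambda)e^{-Y}.
\]
In the second case $qh+\lambda\ge(6q-3)/8\ge0$. So in both cases $\psi$ changes sign once, from negative to positive, at some $t_0$. Hence $\int\psi k\ge k(t_0)\int\psi\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
(i) Here $\frac12\le h<1$. We have $\Pi(\frac12)>2.11R(\frac12)$, and \eqref{eq:values} gives
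\[
 \Pi'(h)\ge2h\,\Xi(h)-\psi_0\ge1.099h\ge2.11R'(h),
\]
since $R'(h)\le0.52h$. So $Q\ge1.11D$. The function $D=\frac12(1-2^{-h})^2$ is convex on $[0,1]$, so $h/D\le11.7$ for $h\ge\frac12$. As $\gamma\le1$, this gives $\mu\le3.9qD$. Also $Bh/D\le h+1/(0.24h)<6\cdot1.48$.

Put $m=q+\frac7{16}<1$. For $\xi\le1$, Lemmas~\ref{lem:T} and \ref{lem:M} give
\[
 T(x)\le T(\tfrac14)\xi^m\le T(\tfrac14)\big(1-m(1-\xi)\big),\qquad M(x)\ge M(\tfrac14)\xi-\tfrac{\beta\mu}{16}(1-\xi).
\]
Now $T(\frac14)=Q+M(\frac14)$, $\beta\le0.6$ and $M(\frac14)\le0.2875\mu$. Hence, for $\xi<1$,
\[
 \frac{Q-u(x)}{1-\xi}\ge mQ-(0.2-0.2875q)\mu\ge(0.485+0.33q+1.12q^2)D\ge1.85qD.
\]

(ii) Here $\frac13<h<\frac12$. We have $\alpha^{2/3}>0.44$ and $D/P\ge0.24/0.514$, so $\theta\le0.56$. If $q\ge0.55$, then $\theta\ge1-\alpha^{0.55}>0.49$. Otherwise $D/P\le0.243/0.486$, so $\theta\ge\frac12$.

By Lemma~\ref{lem:T}, $T(x)/x\le2e^{1/8}T(\frac12)$ on $(0,\frac12]$. The same lemma then gives
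\[
 -T''(x)\le e^{1/8}(3-2h)(2h-\tfrac12)\,T(\tfrac12)\le G\,T(\tfrac12),\qquad G=4.2h-0.92.
\]
Lemma~\ref{lem:M} gives $M''\le0.9\mu$ and $T(\frac12)=P+M(\frac12)\le P+0.6125\mu$. By \eqref{eq:values}, $\mu/P\le0.9(1-h)/h$. Therefore
\[
 -u''/P\le G+0.9\,\frac{1-h}h\,(0.9+0.6125G).
\]
The right-hand side is convex in $h$ and is below $2.65$ at $h=\frac13$ and $h=\frac12$. So $d^2u/d\xi^2\ge-P/6$. Interpolating between the values $0$, $Q\le\theta P$ and $P$ at $\xi=0,1,2$ proves (ii).

(iii) Here $h\le\frac13$. Both $T(x)$ and $(x+1-2q)_+/x^2$ are nondecreasing on $(0,\frac12]$, so Lemma~\ref{lem:T} gives $-T''\le\frac7{18}T(\frac12)$. By \eqref{eq:values}, $P\le0.64\mu$, so $T(\frac12)\le P+0.6\mu\le1.24\mu$. Together with $M''\le0.8\mu$, this gives $d^2u/d\xi^2\ge-0.081\mu$. On the other hand, $\mu\le0.35Ah(1-h)$, and so
\[
 P-2Q=A(2R-\Pi)\ge Ah(0.0364-0.051h)\ge0.081\mu.
\]
The piecewise linear interpolant of $u$ at $\xi=0,1,2$ is $\frac12P\xi-\frac12(P-2Q)\min\{\xi,2-\xi\}$. The function $u$ exceeds it by at most $\frac12\cdot0.081\mu\min\{\xi,2-\xi\}$. Hence $u\le P\xi/2$.
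\end{proof}

\subsection{Removing the largest coefficient}\label{subsec:tail}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For $j\ge2$ put $K_j=x_1^2+r^2x_j\le x_1$. The arithmetic--geometric mean inequality gives
\[
 \prod_{j\ge2}|\cos(a_jt)|\le\sum_{j\ge2}y_j\phi_{y_j}(rt).
\]
For $t<\pi/(2a_1)$, the function $x\mapsto-\log\phi_x(t)$ is a power series with nonnegative coefficients on $[0,x_1]$. Jensen's inequality then gives
\[
 \cos(a_1t)\,\phi_{y_j}(rt)=\phi_{x_1}(t)^{x_1}\phi_{x_j}(t)^{r^2}\le\phi^0_{K_j}(t).
\]
Between $\pi/(2a_1)$ and $t_*=\min\{3\pi/(2a_1),\pi/(2a_2)\}$, the product $\prod_{j\ge1}\cos(a_jt)$ is nonpositive. Beyond $t_*$ we use $|\cos(a_1t)|\le1$. Thus, for all $t>0$,
\[
 \prod_{j\ge1}\cos(a_jt)\le\sum_{j\ge2}y_j\big(\phi^0_{K_j}(t)+\phi^1_{y_j}(rt)\big)+e^{-r^2t^2/2}\mathbf 1_{\{t>t_*\}}.
\]
Since $x_1\le\frac23$, we have $rt_*\ge L:=\min\{\pi,\pi/(2\sqrt{y_2})\}$. Subtract $e^{-t^2/2}$, integrate, and use $C_p\le12\mu$. This yields
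\begin{equation}\label{eq:master}
 \Delta\le\sum_{j\ge2}y_j\big(r^pu(y_j)-\mu H_j\big)+\mu\mathcal E,\qquad H_j=\frac{M(K_j)-r^pM(y_j)}\mu,\quad\mathcal E=\frac{12e^{-L^2/2}}{L^{p+2}}.
\end{equation}
We shall also use
\begin{equation}\label{eq:yK}
 y_j-K_j=2y_jx_1-(1+y_j)x_1^2\le\frac{y_j^2}{1+y_j}.
\end{equation}

(i) Here $y_j\le\frac14$ by \eqref{eq:gap}, and $x_1\ge0.36$. So $y_j-K_j\le x_1(2-5x_1)/4\le0.018$ and $\mathcal E<0.009$. Since $M$ increases and $M'\le1.3\mu$ on $[0,\frac14]$, we get $H_j\ge-0.024$. This proves (i).

(ii) Put $z_j=r^py_j$ and $\zeta_j=K_j-z_j$. Since $r^{-2h}-1\le2h(1/r-1)$, we have
\begin{equation}\label{eq:zeta}
 \zeta_j\ge x_1(x_1-\chi x_2),\qquad\chi=1+\frac{2h}{r(1+r)}.
\end{equation}
For $\eta\le x_1\le\bar x+\eta$ we use $x_2\le x_1-\eta$, together with $\chi\le1.712$ if $q<\frac23$ and $\chi\le1.522$ if $q\ge\frac23$. This bounds $\zeta_j$ below by a concave quadratic in $x_1$, which we check at the endpoints. For $x_1\ge\bar x+\eta$ we use $x_2\le\bar x$. The function $x_1-\chi\bar x$ is increasing, because $d\chi/dx_1\le1/(2r^3)<3$. The outcome is
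\[
 \zeta_j\ge0.027\quad(q<\tfrac23),\qquad\zeta_j\ge\tfrac1{16}\quad(q\ge\tfrac23).
\]

As $M(x)/x$ is $\beta\mu$-Lipschitz, $H_j\ge(1-\beta K_j)\zeta_j-\beta z_j|K_j-y_j|$. If $K_j\ge y_j$, then $K_j-y_j\le\zeta_j$ and $z_j\le K_j\le x_1^2+r^4\bar y\le\frac12$. If $K_j<y_j$, we use \eqref{eq:yK}. Therefore
\begin{equation}\label{eq:Hj}
 H_j\ge\min\Big\{(1-\beta)\zeta_j,\ (1-\beta\bar y)\zeta_j-\frac{\beta\bar y^3}{1+\bar y}\Big\}.
\end{equation}
For $q<\frac23$ we have $\beta\le0.45$, so $H_j>0.014$, while $\mathcal E<0.008$. For $q\ge\frac23$ we have $\beta\le0.4$, so $H_j>0.036$, while $\mathcal E<0.031$. Now \eqref{eq:master} proves (ii).

(iii) Here $h<0.08$, so $\chi<1.2$, and \eqref{eq:zeta} gives $\zeta_j\ge\frac18$. By \eqref{eq:Hj}, $H_j-\mathcal E\ge0.6\zeta_j-0.031\ge\zeta_j/4$. Also $-2P\le\mu/4$ by \eqref{eq:omega}. Hence \eqref{eq:master} and Lemma~\ref{lem:u}(iii) give
\[
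 \Delta\le2P\sum_{j\ge2}y_j(z_j+\zeta_j)=2P\sum_{j\ge2}y_jK_j=2P\sum_{j\ge1}x_j^2.\qedhere
\]
\end{proof}

\subsection{One or two large coefficients}\label{subsec:near}
Bonami's hypercontractive inequality \cite{Bon70} (see also \cite[Chapter~9]{OD14}), applied to an affine function, states that for a Rademacher sum $X$ and $b\in\R$,
\begin{equation}\label{eq:hyper}
 \E|b+X|^p\ge\big(b^2+(p-1)\E X^2\big)^{p/2},\qquad1\le p\le2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
\emph{Case 1: $x_1\ge\frac23$.} If $q\le\frac12$, H\"older's inequality and $\E|S|\ge a_1$ give
\[
 \E|S|^p\ge(\E|S|)^{2-p}\ge(2/3)^h\ge A(1+0.28h).
\]
This suffices, since $D\tau^q\le\frac14Ah^2\alpha^{h-1}$ and $h\alpha^{h-1}<1.03$.

If $q>\frac12$, then \eqref{eq:hyper} gives $\E|S|^p\ge(1-2h(1-x_1))^q\ge((2q+1)/3)^q$. The last quantity is at least $\gamma$. Indeed, $\log\gamma-q\log((2q+1)/3)$ is nonpositive at $q=\frac12$ and $q=1$, and its second derivative is $(\log\Gamma)''(z)-\frac1z-\frac1{2z^2}>0$, where $z=q+\frac12$. This proves \eqref{eq:main}, whose right-hand side is at most $\gamma$.

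For $p\ge p_0$, put $t=2(1-x_1)\le\frac23$. Then $\E|S|^p\ge(1-ht)^{1-h}\ge e^{-ht}$. The right-hand side of \eqref{eq:gauss} equals
\begin{equation}\label{eq:rhs}
 A\Big(1+\omega\Big(2\sum_jx_j^2-1\Big)\Big),
\end{equation}
and $2\sum_jx_j^2-1\le(1-t)^2$. So \eqref{eq:gauss} follows from \eqref{eq:omega} and $t+0.0365(1-t)^2<\log2$.

\smallskip\noindent\emph{Case 2: $a$ is near.} Put $X=\sum_{j\ge3}a_j\varepsilon_j$, $\rho=\E X^2$ and $V=(a_1-a_2)^2+\rho$. Then $\sigma^2=2-V-\rho$, so $V+\rho\le1$. As $\tau$ is a convex function of $V+\rho$, we have $\tau\le V+\rho$. Conditioning on $\varepsilon_1\varepsilon_2$ and applying \eqref{eq:haagerup} to $(a_1-a_2)\varepsilon_1+X$ gives
\begin{equation}\label{eq:split}
 \E|S|^p\ge\tfrac12\E|\sigma+X|^p+\tfrac12\min\{A,\gamma\}V^q.
\end{equation}

Suppose that $q\le\frac12$. Then $\frac12(|1+y|^p+|1-y|^p)\ge1-(1-2^{p-1})y^2$ for all real $y$. This follows from the binomial series for $|y|\le1$, and from monotonicity for $|y|\ge1$. Put $t=(V+\rho)/2$, so that $\rho\le t\le V$. Then \eqref{eq:split} gives
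\[
 \E|S|^p\ge A\big(1-W(t)+\tfrac12t^q\big),\qquad W(t)=1-(1-t)^q+\tfrac12(1-2^{p-1})\,t(1-t)^{q-1}.
\]
At $t=\frac12$ this bound equals $B$. The function $W$ is convex and nonnegative with $W(0)=0$, so $W(t)\le(2t)^qW(\frac12)$. Hence $\E|S|^p\ge A+D(2t)^q\ge A+D\tau^q$.

Suppose now that $q>\frac12$. By \eqref{eq:hyper}, the first term in \eqref{eq:split} is at least $A(1-V/2-h\rho)^q$. Define
\[
 \Lambda(V,\rho)=(1-V/2-h\rho)^q+\tfrac12V^q-1.
\]
With $\rho_0=1-s$, the point $(V,\rho)$ lies in the quadrilateral with vertices $(0,0)$, $(\rho_0,\rho_0)$, $(1-\rho_0,\rho_0)$ and $(1,0)$. We claim that $\Lambda\ge R(h)$ at the last three. At $(1,0)$ this is clear, since $\Lambda=\frac12(2^h-1)$.

At the other two vertices, regard $\Lambda$ as a function of $h$ and put $b=1-V/2-h\rho_0$. Since $q\rho_0/b\le\rho_0/(1-V/2)\le2\rho_0/(1+\rho_0)$, we have
\[
 \partial_h^2\Lambda\ge b^q\,\partial_h^2(q\log b)\ge\rho_0\Big(2-\frac{q\rho_0}b\Big)\ge\frac{2\rho_0}{1+\rho_0}.
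\]
Now $R''<0.51$ on $[0,\frac12]$ and $R''<0.5$ on $[0,\frac13]$. So $\Lambda-R$ is convex from $h=0$ through the relevant range, and it vanishes at $h=0$. It is therefore enough to check its sign, or that of its derivative, at the left end of each range:
\begin{center}
\begin{tabular}{@{}llccl@{}}
\toprule
$\rho_0$&Quantity&$V=\rho_0$&$V=1-\rho_0$&Compared with\\
\midrule
$0.46$&$\Lambda$ at $h=2/5$&$>0.0394$&$>0.0409$&$R(2/5)<0.0387$\\
$7/16$&$\Lambda$ at $h=1/3$&$>0.0272$&$>0.0305$&$R(1/3)<0.0269$\\
$1/3$&$\partial_h\Lambda$ at $h=0$&$>0.001$&$>0.07$&$R'(0)=0$\\
\bottomrule
\end{tabular}
\end{center}
This proves the claim. As $\Lambda$ is concave in $(V,\rho)$, it is at least $R$ on the two edges not containing the origin. Moreover, $\Lambda(tV,t\rho)\ge t^q\Lambda(V,\rho)$ for $0\le t\le1$, by the convexity of $z\mapsto1-(1-z)^q$. Hence $\Lambda\ge R\,(V+\rho)^q$ on the whole quadrilateral. For $p<p_0$ this gives $\E|S|^p\ge A(1+\Lambda)\ge A+D\tau^q$, and \eqref{eq:main} follows.

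Finally, let $p\ge p_0$. Since $\rho\le\frac13$,
\[
 2\sum_jx_j^2-1\le(1-\rho)^2+\sigma^2(V-\rho)+2\rho^2-1\le2V-3\rho.
\]
By \eqref{eq:rhs} and \eqref{eq:split}, we need $\Lambda-\omega(\frac12V^q+2V-3\rho)\ge0$. This function is concave and vanishes at the origin. At $(\frac13,\frac13)$ the factor multiplying $\omega$ is negative. At $(\frac23,\frac13)$ and $(1,0)$ that factor is at most $\frac56$ and $\frac52$, while $\Lambda\ge0.07h$ and $\Lambda\ge h/3$, respectively. In view of \eqref{eq:omega}, this proves \eqref{eq:gauss}.
\end{proof}

\end{document}
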